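\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Stable domains of attraction for signed additive functionals of positive recurrent diffusions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a positive recurrent reflecting diffusion on the half line, we give an explicit necessary and sufficient condition for an additive functional to have a non-degenerate limit law, and we compute the normalization and the limit. No sign, integrability or regularity at infinity is assumed. Oscillating functionals produce stable laws of every skewness. We also treat diffusions on the line and jumping-in diffusions with small or large jumps. The proofs combine the inverse spectral theory of indefinite strings with a symmetrization of the jumps.
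\end{abstract}

\section{Introduction}

Let $X$ be a positive recurrent diffusion on $[0,\infty)$ or on $\bR$. It may leave the origin continuously or by jumps, so the \emph{unilateral} and \emph{bilateral jumping-in diffusions} of Yamato and Yano \cite{YY} and Yamato \cite{Y} are included. We study additive functionals such as $A(t)=\int_0^tf(X_s)ds$. We say that $A$ has a \emph{fluctuation limit} if
\begin{equation}\label{FL}
\frac{A(\gamma)-k_\gamma\gamma}{a_\gamma}\xrightarrow[\gamma\to\infty]{d}Y
\end{equation}
for some $a_\gamma\to\infty$, some $k_\gamma\in\bR$ and a non-constant random variable $Y$.

For sums of i.i.d.\ variables, the theorem of Gnedenko and Doeblin tells exactly when such a limit exists. For diffusions in the infinite variance regime, limits have been found case by case: for occupation times of a half line in \cite{KW06,YY,Y}, and for regularly varying functionals in \cite{LP,FT,B}. The purpose of this paper is to find the counterpart of the Gnedenko--Doeblin theorem, in terms of the coefficients of $X$ and $A$. The answer involves the variance and the linear trend of a primitive of $f$. When $f$ oscillates, it cannot be read off from the size of $f$.

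\subsection{Main results}

Put $I=\{+\}$ in the unilateral case and $I=\{+,-\}$ in the bilateral case. We identify each open half line with $(0,\infty)$ in natural scale, and drop the index $i\in I$ when one half line is being considered. On the $i$-th half line, $X$ is described by a speed measure $m_i$ with full support, a rate $p_i\ge0$ of continuous entrance, and a jumping-in measure $j_i$ with $\int(1\wedge x)j_i(dx)<\infty$. We require $p_i>0$ or $j_i(0,1)=\infty$. The process starts at the origin and spends no time there. Ordinary diffusions correspond to $j_i=0$. Set
\[
\rho_i(x)=p_i+\int_0^\infty(x\wedge y)j_i(dy).
\]
The measure $\pi$ which equals $\rho_im_i$ on the $i$-th half line is invariant. Positive recurrence means that it is finite, and we multiply all $p_i,j_i$ by one constant so that $\pi$ has mass one.

Throughout, we assume that \emph{each $\rho_i$ varies regularly at $\infty$ with index in $[0,1)$}. The function $\rho_i$ varies slowly if there are no jumps, if the jumps are small ($\int xj_i(dx)<\infty$), or if $j_i(x,\infty)$ varies regularly with index $-1$. Its index is $1-\beta_0$ if $j_i(x,\infty)$ varies regularly with index $-\beta_0\in(-1,0)$.

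Let $L_i^x(t)$ be the occupation density with respect to $m_i$. We consider
\[
A(t)=\sum_{i\in I}\int_0^\infty L_i^x(t)\mu_i(dx),
\]
where $\mu_i$ is any signed Radon measure on $(0,\infty)$ with $\int_{(0,1]}\rho_i\,d|\mu_i|<\infty$. The choice $\mu=fm$ gives $\int_0^tf(X_s)ds$. We exclude the case where $\mu$ is a constant multiple of $m$, in which $A$ is deterministic.

Let $r_i$ equal $\rho_i$ on $[1,\infty)$, continued linearly to $[0,1]$ with slope $j_i(1,\infty)$. Then $r_i(0)>0$. Put $s_i(x)=\int_0^xdu/r_i(u)$ and, for $y\ge0$,
\[
M_i(y)=\int_{(0,1\vee s_i^{-1}(y)]}\rho_i\,dm_i,\qquad
F_i(y)=\int_{(0,1\vee s_i^{-1}(y)]}\rho_i\,d\mu_i .
\]
For $p=1$ and $j=0$ these are just $m(0,y\vee1]$ and $\mu(0,y\vee1]$. Write $\Pi_cw=w-c^{-1}\int_0^cw(y)dy$, and define
\begin{gather*}
\kappa(\gamma)=\frac{\sum_i\int_0^\gamma F_i\,dy}{\sum_i\int_0^\gamma M_i\,dy},\qquad
W_{i,\gamma}=\Pi_\gamma\bigl(F_i-\kappa(\gamma)M_i\bigr),\\
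N_i(\gamma)=\int_0^\gamma W_{i,\gamma}^2\,dy,\qquad N=\sum_iN_i,\qquad
\Theta_i(\gamma)=\frac{\int_0^\gamma yW_{i,\gamma}(y)dy}{\sqrt{\gamma^3N(\gamma)}} .
\end{gather*}
In the unilateral case, $\sqrt{12}\,\Theta(\gamma)$ is the correlation coefficient of $y$ and $W_\gamma(y)$ on $[0,\gamma]$. If $N$ is bounded, the usual central limit theorem holds (Theorem \ref{T2}). Our main theorem deals with all the other functionals.

\begin{Thm}\label{T1}
Let $X$ be unilateral, let $\rho$ vary slowly and let $N$ be unbounded. Then $A$ has a fluctuation limit if and only if the following two conditions hold:
\begin{enumerate}
\item $N$ varies regularly at $\infty$.
\item $\Theta(\gamma)$ converges as $\gamma\to\infty$.
\end{enumerate}
In this case, write the index of $N$ as $2/\alpha-1$ with $0<\alpha\le2$. Then
\begin{equation}\label{main}
\frac{A(\gamma t)-\kappa(\gamma)\gamma t}{\sqrt{\gamma N(\gamma)}}\xrightarrow[\gamma\to\infty]{f.d.}Y(t)
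\end{equation}
for an $\alpha$-stable L\'evy process $Y$. If $\alpha=2$, then $Y(t)=B(2t)$ for a standard Brownian motion $B$. If $\alpha<2$, put
\[
\theta=2(1+1/\alpha)\Theta(\infty),\qquad d=(2/\alpha-1-\theta^2)^{1/2}.
\]
Then $d$ is real, $Y$ has skewness $\beta$, and $|E\e^{\ii\xi Y(1)}|=\e^{-\sigma|\xi|^\alpha}$, where
\begin{equation}\label{par}
\beta=\tanh\frac{\pi\theta}{2d},\qquad
\sigma=\frac{(2\alpha d)^\alpha\,\bigl|\Gamma\bigl(\frac{1+\alpha}2+\frac{\ii\theta}{2d}\bigr)\bigr|^2\cosh\frac{\pi\theta}{2d}}{2\Gamma(\alpha)\Gamma(1+\alpha)\sin\frac{\pi\alpha}2}.
\end{equation}
\end{Thm}

Here $\xrightarrow{f.d.}$ stands for convergence of finite-dimensional distributions. Skewness $\beta$ means that the two tails of the L\'evy measure are in the ratio $(1+\beta):(1-\beta)$. For $d=0$ we read \eqref{par} as a limit: $\beta=\operatorname{sgn}\theta$, and the numerator of $\sigma$ is $\pi(\alpha|\theta|)^\alpha$.

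\begin{Rem}
The number $\theta$ measures the trend of the primitive $F$, and $d$ measures its fast oscillation. Although the process can go to infinity in only one direction, every $\beta\in[-1,1]$ occurs. See Section \ref{S5}.
\end{Rem}

\subsection{Scaling limits for bilateral diffusions and for large jumps}

In the next two theorems $X$ is unilateral or bilateral, and the $\rho_i$ may have any indices in $[0,1)$. We write $f\asymp g$ when $f/g$ stays between two positive constants.

\begin{Thm}\label{T2}
The functional $A$ has a Gaussian fluctuation limit if and only if $N$ is bounded or varies slowly. In this case $k=\lim\kappa(\gamma)$ exists and
\[
\frac{A(\gamma t)-k\gamma t}{a_\gamma}\xrightarrow[\gamma\to\infty]{f.d.}B(2t).
\]
If $N$ is bounded, $a_\gamma$ is a constant multiple of $\sqrt\gamma$. Otherwise $a_\gamma\asymp\sqrt{\gamma N(\gamma)}$, and one may take $a_\gamma=\sqrt{\gamma N(\gamma)}$ when all $\rho_i$ vary slowly.
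\end{Thm}

\begin{Thm}\label{T3}
For $0<\alpha<2$, consider the condition
\[
\mathrm{(D)}_\alpha:\quad
\begin{array}{l}
N\text{ varies regularly with index }2/\alpha-1,\text{ and the limits}\\
\omega_i=\lim N_i(\gamma)/N(\gamma)\text{ and }\Theta_i(\infty)=\lim\Theta_i(\gamma)\text{ exist for }i\in I.
\end{array}
\]
\begin{enumerate}
\item If $\mathrm{(D)}_\alpha$ holds, then \eqref{main} holds for a non-degenerate $\alpha$-stable process $Y$. When all $\rho_i$ vary slowly, $Y$ is a sum of independent stable processes whose parameters are given by \eqref{par} with
\begin{equation}\label{pari}
\theta_i=2(1+1/\alpha)\Theta_i(\infty),\qquad d_i^2=(2/\alpha-1)\omega_i-\theta_i^2 .
\end{equation}
\item Let $X$ be bilateral and let $\rho_\pm$ vary slowly. Suppose $\mu=fm$ with $f\in L^1(\pi)$ and
\begin{equation}\label{sep}
\limsup_{x\to-\infty}f(x)<\int f\,d\pi<\liminf_{x\to+\infty}f(x).
\end{equation}
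Then $\mathrm{(D)}_\alpha$ is also necessary for an $\alpha$-stable fluctuation limit.
\end{enumerate}
\end{Thm}

\begin{Rem}
Condition \eqref{sep} holds for the occupation time of $(0,\infty)$. It cannot be dropped, as an example in Section \ref{S5} shows. When $\rho$ has positive index, we do not know whether $\mathrm{(D)}_\alpha$ is necessary in the unilateral case.
\end{Rem}

\subsection{Indefinite strings and symmetrization}

Let $\eta$ be the inverse local time at $0$. As in \cite{KW06,YY,Y}, we turn the scaling limit into a question of continuity with respect to the coefficients. The L\'evy process to be studied is
\[
Z_k(t)=A(\eta(t))-k\eta(t),
\]
and the function which plays the part of the string is $F-kM$. Three difficulties arise.

First, $F-kM$ is not monotone, so the Krein--Kotani correspondence does not apply. Its rescalings converge only weakly in $L^2$, and the energy lost in the limit forms a measure $\upsilon$ which affects the limit law. The limits are the generalized indefinite strings of Eckhardt and Kostenko \cite{EK}. Their inverse spectral theorem lets us pass from the limit law back to the coefficients.

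Second, a jumping-in diffusion is not reversible, and the exponent of $Z_k$ is not given by a Weyl function. We compare it with the exponent for the reversible diffusion with scale $s$ and speed measure $dM$. The identity \eqref{ident} for the difference takes the place of the eigenfunction expansions of \cite{YY,Y}. It needs no restriction on the singularity of $m$ at $0$.

Third, \eqref{FL} concerns a single time, and the centering is arbitrary. We show that it nevertheless passes to the local time scale.

\subsection{Previous studies}

\subsubsection*{Previous studies on diffusions}

The regenerative approach to the central limit theorem for one-dimensional diffusions goes back at least to Tanaka \cite{T}. Kasahara and Watanabe \cite{KW06} obtained Gaussian and stable limits for inverse local times and occupation times of a half line. One of their results reads as follows.

\begin{Thm}[{\cite[Theorem 3.7]{KW06}}]
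For a reflecting diffusion with finite speed measure $m$, suppose that $K(\gamma)=\int_0^\gamma m(x,\infty)^2dx$ varies slowly. Then $(\eta(\gamma t)-m[0,\infty)\gamma t)/\sqrt{\gamma K(\gamma)}$ converges to $B(2t)$.
\end{Thm}

The function $N$ extends this $K$. For monotone strings, Tauberian theorems in both directions are found in \cite{K,KW10}. Lebeau and Puel \cite{LP} and Fournier and Tardif \cite{FT} found stable limits for the position in the kinetic Fokker--Planck equation. The closest earlier work on general functionals is that of B\'ethencourt \cite{B}. He proved stable limit theorems on the line when, in natural scale, $\mu$ has a density with regularly varying asymptotics. That hypothesis is sufficient but not necessary, and it leads to $d_i=0$ in \eqref{pari}.

\subsubsection*{Previous studies on jumping-in diffusions}

Suppose that $m(x,\infty)$ and $j(x,\infty)$ vary regularly with indices $1/\alpha_0-1$ and $-\beta_0$. For inverse local times and occupation times of a half line, Yamato and Yano \cite{YY} obtained stable limits for small jumps and $1<\alpha_0<2$. Yamato \cite{Y} obtained Brownian limits for $\alpha_0\ge2$ and $\alpha_0\beta_0=2$. Both papers restrict the singularity of $m$ at $0$. In its setting, \cite{Y} gives the exact norming function, whereas Theorem \ref{T2} gives only its order when $\beta_0<1$.

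\subsubsection*{Previous studies on strings}

The use of rescaling together with an inverse spectral theorem is due to Kasahara \cite{K}. It was carried over to canonical systems in \cite{EKT,LPW}, where Weyl functions of power-like Hamiltonians are also computed. Kwa\'snicki \cite{Kw} used the theorem of \cite{EK} to represent L\'evy processes with completely monotone jumps as boundary traces of diffusions. Section \ref{S2} contains little that is new beyond these works. The estimates in Section \ref{S3} are in the spirit of the sector condition for non-reversible Markov processes (see \cite{KLO}).

\subsection{Outline of the paper}

Section \ref{S2} recalls indefinite strings and identifies those of stable laws. Section \ref{S3} compares the exponent of $Z_k$ with its symmetrization. Section \ref{S4} proves the three theorems, and Section \ref{S5} gives examples. The change of time scale is justified in Appendix \ref{SA}.

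\section{Indefinite strings of stable laws}\label{S2}

\begin{Def}
A \emph{string} is a pair $(w,\upsilon)$ of a real function $w\in L^2_{\rm loc}[0,\infty)$ and a non-negative Radon measure $\upsilon$ on $[0,\infty)$. We identify $w$ with $(w,0)$. We write $(w_n,\upsilon_n)\to(w,\upsilon)$ if $w_n\to w$ weakly in $L^2(0,c)$ for every $c$ and $w_n^2dy+\upsilon_n\to w^2dy+\upsilon$ vaguely on $[0,\infty)$.
\end{Def}

A sequence of functions which is bounded in every $L^2(0,c)$ has a subsequence converging to a string. For $\operatorname{Im}z>0$, consider the system
\begin{equation}\label{sys}
dg=z(v-wg)dy,\qquad dv=zw(v-wg)dy-zg\,d\upsilon .
\end{equation}
It is the integrated form of $dg'=-zg\,dw-z^2g\,d\upsilon$, with $zv=g'+zwg$.

\begin{Thm}[{de Branges; Eckhardt and Kostenko \cite[Section 6]{EK}}]\label{TEK}
Up to a factor, \eqref{sys} has exactly one non-zero solution with $\int|g'|^2dy+\int|g|^2d\upsilon<\infty$. The Herglotz function $q(z)=v(0-)/g(0)$ determines $(w,\upsilon)$. Moreover, $(w_n,\upsilon_n)\to(w,\upsilon)$ if and only if $q_n(\ii\xi)\to q(\ii\xi)$ for all $\xi>0$.
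\end{Thm}

To match this with the usual formulation, note that \eqref{sys} is the canonical system for $(v,g)$ with Hamiltonian
\[
\begin{pmatrix}dy&-w\,dy\\-w\,dy&w^2dy+d\upsilon\end{pmatrix}.
\]
After parametrization by the trace, Weyl functions converge if and only if the primitives of the Hamiltonians converge locally uniformly \cite[Chapter 5]{R}. The upper left entry of the primitive is the generalized inverse of $y\mapsto y+\int_0^yw^2+\upsilon[0,y]$. The off-diagonal entry is $-\int_0^\cdot w$ composed with this inverse. This gives the convergence defined above. By Vitali's theorem it is enough to test on the imaginary axis.

We call $\Psi_{w,\upsilon}(\xi)=-\ii\xi q(\ii\xi)$ the \emph{exponent} of the string. The exponent of a L\'evy process $Z$, or of the law of $Z(1)$, is $-\log E\e^{\ii\xi Z(1)}$. We always take $\xi>0$. From \eqref{sys} we get
\begin{equation}\label{scal}
\Psi_{w+c,\upsilon}(\xi)=\Psi_{w,\upsilon}(\xi)-\ii c\xi,\qquad
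\Psi_{(\gamma/a)w(\gamma\cdot)}(\xi)=\gamma\Psi_w(\xi/a),\qquad
\Psi_{0,\omega\delta_0}(\xi)=\omega\xi^2 .
\end{equation}
For $c>0$ we put
\[
\cN_c(w,\upsilon)=\int_0^c(\Pi_cw)^2dy+\upsilon[0,c],\qquad
\cS_c(w)=\frac1c\int_0^cy\,\Pi_cw(y)dy .
\]
The first term of $\cN_c$ is non-decreasing in $c$, with derivative $(w(c)-c^{-1}\int_0^cw)^2$. With $Q(c)=\int_0^c(c-y)w(y)dy$ we have $c\,\cS_c(w)=cQ'(c)/2-Q(c)$. The solutions of $cQ'/2=Q$ are the multiples of $c^2$. Hence \emph{the function $c\mapsto\cS_c(w)$ determines $w$ up to an additive constant}.

\begin{Def}
Let $0<\alpha<2$, $H=1/\alpha$, $\theta\in\bR$ and $d\ge0$. The \emph{stable string} with parameters $(\alpha,\theta,d)$ is
\[
w(y)=\theta\Bigl(y^{H-1}+\int_1^yu^{H-2}du\Bigr),\qquad \upsilon(dy)=d^2y^{2H-2}dy .
\]
\end{Def}

Here $\int_0^cw=\theta c\int_1^cu^{H-2}du$, and the formulas above give
\begin{equation}\label{NS}
\int_0^1w\,dy=0,\qquad \cN_c=\frac{\theta^2+d^2}{2H-1}c^{2H-1},\qquad \cS_c=\frac{\theta c^H}{2(H+1)} .
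\end{equation}

\begin{Prop}\label{Pst}
The exponent of a stable string is that of an $\alpha$-stable law with parameters \eqref{par}. Up to a shift, every $\alpha$-stable law arises in this way.
\end{Prop}

\begin{proof}
Suppose first that $\alpha\ne1$ and $d>0$. For $z=\ii\xi$ the equation is
\[
g''=(\xi^2d^2y^{2H-2}-\ii\xi\theta Hy^{H-2})g .
\]
Put $\tau=\theta/(2d)$, $u=2\alpha d\xi y^H$ and $g=\e^{-u/2}\phi(u)$. We obtain Kummer's equation
\[
u\phi''+(1-\alpha-u)\phi'-a\phi=0,\qquad a=\frac{1-\alpha}2-\ii\tau .
\]
The solution in Theorem \ref{TEK} comes from Tricomi's function
\[
\phi(u)=\frac{\Gamma(\alpha)}{\Gamma(a+\alpha)}\,{}_1F_1(a;1-\alpha;u)
+\frac{\Gamma(-\alpha)}{\Gamma(a)}\,u^\alpha\,{}_1F_1(a+\alpha;1+\alpha;u).
\]
After normalization, $g=1+c_1y^H+c_2y+O(y^{2H}+y^{1+H})$, and this expansion may be differentiated. The coefficients are
\[
c_1=-\frac{\ii\xi\theta}{H-1},\qquad
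c_2=(2\alpha d\xi)^\alpha\frac{\Gamma(-\alpha)\Gamma(a+\alpha)}{\Gamma(\alpha)\Gamma(a)} .
\]
Since $w=\theta(Hy^{H-1}-1)/(H-1)$, the terms of order $y^{H-1}$ cancel in $g'+\ii\xi wg$. As $2H>1$, we get $\Psi(\xi)=-c_2+\ii\xi\theta/(H-1)$. The reflection formula yields
\[
\frac{\Gamma(a+\alpha)}{\Gamma(a)}=\frac1\pi\Bigl|\Gamma\Bigl(\frac{1+\alpha}2+\ii\tau\Bigr)\Bigr|^2\cos\Bigl(\frac{\pi\alpha}2+\ii\pi\tau\Bigr),
\]
and so $-c_2=\sigma\xi^\alpha(1-\ii\beta\tan\frac{\pi\alpha}2)$.

Thus $\Psi(\xi)$ is the sum of $\sigma\xi^\alpha-\ii\sigma\beta(\xi^\alpha-\xi)\tan\frac{\pi\alpha}2$ and an imaginary linear term. The former converges to a stable exponent as $\alpha\to1$ or $d\to0$. The string depends continuously on $(\alpha,\theta,d)$, so Theorem \ref{TEK} gives the remaining cases. Finally, $\beta$ takes every value in $[-1,1]$, and $\sigma$ is homogeneous of degree $\alpha$ in $(\theta,d)$. This proves the last assertion.
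\end{proof}

\section{Comparison of exponents}\label{S3}

The process $X$ is built from its excursions as in \cite[Section 3]{Y}. Let $P_x$ be the law of the diffusion killed at the hitting time $T$ of $0$, and write $L^y=L^y(T)$, so that $E_xL^y=x\wedge y$. On each half line the excursion measure is
\[
n=p\,n^0+\int_0^\infty P_x\,j(dx),\qquad n^0=\lim_{x\downarrow0}x^{-1}P_x .
\]
Hence $n[L^y]=\rho(y)$ and $E\eta(1)=1$. The two half lines contribute independent summands to $Z_k$. We therefore work on one half line, and in the bilateral case we add the resulting exponents.

Fix $k\in\bR$ and put $\nu=\mu-km$ and $W=F-kM$. The jumps of $Z_k$ are $\zeta'+\zeta^\circ$, where
\[
\zeta'=\int_{(0,1]}L^y\nu(dy),\qquad\zeta^\circ=\int_{(1,\infty)}L^y\nu(dy).
\]
We have $n[\zeta']=W(0)$. By Kac's moment formula and the bound $y\le\rho(y)/\rho(1)$ on $(0,1]$,
\begin{equation}\label{loc}
n[\zeta'^2]\le2\iint_{(0,1]^2}\rho(x)(x\wedge y)|\nu|(dx)|\nu|(dy)\le C(1+k^2).
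\end{equation}
Let $Z_k^\circ$ be the process with jumps $\zeta^\circ$ and drift $W(0)$. Let $\hat Z_k$ be the process obtained in the same way from $p=1$, $j=0$ and the measure $dW$. That is, $\hat Z_k$ has drift $W(0)$, and its jumps are $\int_{(0,\infty)}L^y\,dW(y)$ under $n^0$. We denote the exponents of $Z_k,Z_k^\circ,\hat Z_k$ by $\chi_k,\chi_k^\circ,\hat\chi_k$.

Put $g(x)=E_x\e^{\ii\xi\zeta^\circ}$. By the Feynman--Kac formula, $g$ is linear on $[0,1]$, $g(0)=1$, and $dg'=-\ii\xi g\,d\nu$ on $(1,\infty)$. Therefore $(|g|^2)''=2|g'|^2$. As $|g|\le1$, it follows that
\begin{equation}\label{conv}
1-|g(x)|^2=2\int_0^\infty(x\wedge u)|g'(u)|^2du .
\end{equation}
We pass to the variable $y=s(x)$ and set $G(y)=g(x)$, $R(y)=r(x)$ and $J(y)=j(x\vee1,\infty)=r'(x)$. If $\rho$ has index $\delta$, Karamata's theorem and the monotone density theorem \cite{BGT} give
\begin{equation}\label{J}
s(x)\sim\frac{x}{(1-\delta)r(x)},\qquad yJ(y)\to b:=\frac\delta{1-\delta},\qquad J(y)\le\frac C{1+y}.
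\end{equation}
Let $\hat G$ be the corresponding function for $\hat Z_k$. Then
\begin{equation}\label{ode}
dG'=JG'dy-\ii\xi G\,dW,\qquad d\hat G'=-\ii\xi\hat G\,dW,
\end{equation}
and
\[
\chi^\circ_k=-\ii\xi W(0)-G'(0)+\int_{(1,\infty)}(1-g)dj,\qquad\hat\chi_k=-\ii\xi W(0)-\hat G'(0).
\]
Write $\|\cdot\|$ for the norm of $L^2((0,\infty),dy)$. From \eqref{conv} and $2\Re(1-g)=1-|g|^2+|1-g|^2$ we obtain
\begin{equation}\label{en}
\Re\chi_k^\circ=\|G'\|^2+\frac12\int_{(1,\infty)}|1-g|^2dj,\qquad\Re\hat\chi_k=\|\hat G'\|^2 .
\end{equation}
In particular $\hat G$ is the solution in Theorem \ref{TEK}, so that $\hat\chi_k=\Psi_W$.

The Wronskian $D=G'\hat G-G\hat G'$ belongs to $L^2$. By \eqref{ode} and $R'=JR$, it satisfies $D'=JG'\hat G$ and $(D/R)'=JG\hat G'/R$. Thus $D(\infty)=0$, and since $R$ is non-decreasing,
\begin{equation}\label{Wr}
|D(y)|\le\min\Bigl\{\int_y^\infty J|G'|\,du,\ \int_y^\infty J|\hat G'|\,du\Bigr\}.
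\end{equation}
We also have $-D(0)=\int JG'\hat G\,dy$ and $\int_{(1,\infty)}(1-g)dj=-\int JG'dy$. This gives the basic identity
\begin{equation}\label{ident}
\chi_k^\circ(\xi)-\hat\chi_k(\xi)=\int_0^\infty J\,G'\,(\hat G-1)\,dy .
\end{equation}

\begin{Prop}\label{Pcomp}
For every $\eps>0$ the following hold, with constants independent of $k$ and $\xi$.
\begin{enumerate}
\item $|\chi_k-\chi_k^\circ|\le\eps\Re\chi_k^\circ+C_\eps(1+k^2)\xi^2$.
\item $\Re\chi_k^\circ\asymp\Re\hat\chi_k$ and $|\chi_k^\circ|\asymp|\hat\chi_k|$.
\item If all $\rho_i$ vary slowly, then $|\chi_k^\circ-\hat\chi_k|\le\eps\Re\hat\chi_k+C_\eps(1+k^2)\xi^2$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) We have
\[
\chi_k-\chi_k^\circ=n\bigl[(\e^{\ii\xi\zeta^\circ}-1)(1-\e^{\ii\xi\zeta'})\bigr]+n\bigl[1-\e^{\ii\xi\zeta'}+\ii\xi\zeta'\bigr].
\]
Its modulus is at most $(2\Re\chi_k^\circ\cdot\xi^2n[\zeta'^2])^{1/2}+\xi^2n[\zeta'^2]$. Now use \eqref{loc}.

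(ii) By \eqref{J} and Hardy's inequality, $\|J(\hat G-1)\|\le C\|\hat G'\|$. So \eqref{en} and \eqref{ident} give
\[
|\chi_k^\circ-\hat\chi_k|\le C(\Re\chi_k^\circ\,\Re\hat\chi_k)^{1/2}.
\]
This inequality survives summation over $I$, and it implies both assertions.

(iii) Now $b=0$. Choose $y_0$ with $yJ(y)\le\eps$ for $y\ge y_0$. By Hardy's inequality, the norm of $J(\hat G-1)$ on $(y_0,\infty)$ is at most $2\eps\|\hat G'\|$. Its norm on $(0,y_0)$ is at most $C\sqrt{y_0}\sup_{[0,y_0]}|\hat G'|$. For every $y_1\ge y_0$, \eqref{ode} shows that
\[
\sup_{[0,y_0]}|\hat G'|\le y_1^{-1/2}\|\hat G'\|+\xi\int_{(0,y_1]}|dW| .
\]
Taking $y_1$ large, we get $\|J(\hat G-1)\|\le3\eps\|\hat G'\|+C_\eps(1+|k|)\xi$. Insert this into \eqref{ident} and use $\|G'\|^2\le C\Re\hat\chi_k$.
\end{proof}

Given $a_\gamma>0$ and $k_\gamma\in\bR$, we define the \emph{rescaled strings}
\begin{equation}\label{resc}
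w_{i,\gamma}(y)=\frac\gamma{a_\gamma}(F_i-k_\gamma M_i)(\gamma y),\qquad\text{so that}\qquad
\gamma\hat\chi_{k_\gamma}(\xi/a_\gamma)=\sum_i\Psi_{w_{i,\gamma}}(\xi).
\end{equation}
When $b>0$, the integral in \eqref{ident} is no longer negligible. The next two propositions are aimed at that case.

\begin{Prop}\label{Plarge}
Suppose that each $w_{i,\gamma}$, after subtraction of constants, converges to a stable string. Then $\gamma(\chi^\circ_{k_\gamma}-\hat\chi_{k_\gamma})(\xi/a_\gamma)$ converges for every $\xi>0$.
\end{Prop}

\begin{proof}
Fix a half line. Denote the strings with the constants subtracted by $w_\gamma$, and their limit by $(w,\upsilon)$. Take $G,\hat G$ for the parameters $k_\gamma$ and $\xi/a_\gamma$, and put $G_\gamma=G(\gamma\cdot)$, $\hat G_\gamma=\hat G(\gamma\cdot)$ and $J_\gamma=\gamma J(\gamma\cdot)$. Then $J_\gamma\le C/y$, and $J_\gamma\to b/y$ locally uniformly on $(0,\infty)$. By \eqref{ident}, the quantity in question is $\int J_\gamma G_\gamma'(\hat G_\gamma-1)dy$.

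By Theorem \ref{TEK}, \eqref{en} and Proposition \ref{Pcomp}(ii), the norms $\|G_\gamma'\|$ and $\|\hat G_\gamma'\|$ are bounded. Along a subsequence, $G_\gamma\to G_*$ locally uniformly and $G_\gamma'\to G_*'$ weakly in $L^2$. The function $h_\gamma=G_\gamma'+\ii\xi w_\gamma G_\gamma$ satisfies
\[
h_\gamma'=(J_\gamma+\ii\xi w_\gamma)G_\gamma'=(J_\gamma+\ii\xi w_\gamma)(h_\gamma-\ii\xi w_\gamma G_\gamma).
\]
On compact subsets of $(0,\infty)$, $h_\gamma$ is bounded in $L^2$ and $h'_\gamma$ is bounded in $L^1$. By Helly's theorem we may assume that $h_\gamma$ converges there boundedly and pointwise. We can then pass to the limit in the last display, and we find
\[
dG_*'=\frac byG_*'\,dy-\ii\xi G_*\,dw+\xi^2G_*\,d\upsilon,\qquad G_*(0)=1,\qquad|G_*|\le1 .
\]
The squared modulus of any solution of this differential equation is a convex function of $y^{1+b}$. So a bounded solution which vanishes at $0$ is zero. Hence $G_*$ is unique, and no subsequence is needed. The same argument applies to $\hat G_\gamma$, with $J_\gamma$ replaced by $0$.

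For $\hat G_\gamma$, the function $h_\gamma$ is bounded on the whole of $[0,1]$. Therefore
\[
\int_0^\eps|\hat G_\gamma'|^2dy\le C\Bigl(\eps+\int_0^\eps w_\gamma^2dy\Bigr)\qquad(\eps\le1).
\]
The upper limit of the right side tends to $0$ with $\eps$, because $\upsilon\{0\}=0$. Using Hardy's inequality near $0$ and $|\hat G_\gamma|\le1$ near $\infty$, we see that $J_\gamma(\hat G_\gamma-1)$ converges strongly in $L^2(0,\infty)$. Since $G_\gamma'$ converges weakly, the assertion follows.
\end{proof}

We call a L\'evy process \emph{normally attracted} if it has mean zero and infinite variance and belongs to the domain of attraction of the normal law.

\begin{Prop}\label{Pnormal}
The process $Z_k$ is normally attracted if and only if $\hat Z_k$ is. In that case $\Re\chi_k(\xi)\asymp\Re\hat\chi_k(\xi)$ as $\xi\to0$.
\end{Prop}

\begin{proof}
By \eqref{loc} and Proposition \ref{Pcomp}(i) we may replace $Z_k$ by $Z_k^\circ$. By Proposition \ref{Pcomp}(ii), each of the properties $\chi=o(\xi)$ and $\Re\chi/\xi^2\to\infty$ holds for both exponents or for neither. It remains to compare the domains of attraction.

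Put $\gamma=1/\Re\chi_k^\circ(\xi)$ and let $\xi\to0$. In Fourier form, L\'evy's criterion for the normal domain of attraction is $\gamma\,n[|1-\e^{\ii\xi\zeta^\circ}|^4]\to0$. (Averaging over $\xi$ returns the usual condition on the tails.) We claim that this holds if and only if, on each half line,
\begin{equation}\label{E}
\gamma\int_{\eps\gamma}^\infty|G'|^2dy\to0\qquad\text{for every }\eps>0 .
\end{equation}
Under $P_x$, the conditional expectations of $\e^{\ii\xi\zeta^\circ}$ form a continuous martingale which starts at $g(x)$ and has total quadratic variation $2\int|g'(u)|^2L^udu$. The Burkholder--Davis--Gundy inequalities, Kac's moment formula and \eqref{conv} give
\begin{equation}\label{four}
n\bigl[|1-\e^{\ii\xi\zeta^\circ}|^4\bigr]\asymp\int_{(1,\infty)}|1-g|^4dj+\int_0^\infty|G'|^2(1-|G|^2)dy .
\end{equation}
Since $r(x)/x$ is non-increasing, \eqref{conv} and \eqref{J} also give
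\begin{equation}\label{tail}
\int_y^\infty|G'|^2du\le\frac{r(x)}{2x}\le\frac Cy\qquad(y=s(x)).
\end{equation}

Assume \eqref{E}. As $\gamma\|G'\|^2\le1$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{one}
\sup_{y\le K\gamma}|1-G(y)|\to0\qquad\text{for every }K .
\end{equation}
By \eqref{en}, the first integral in \eqref{four} is at most $o(1/\gamma)+16J(K\gamma)$ for each $K$, and hence is $o(1/\gamma)$. The second is $o(1/\gamma)$ by \eqref{E} and \eqref{one}.

Conversely, assume that \eqref{four} is $o(1/\gamma)$. Put $e=\gamma\int_{\eps\gamma}^{K\gamma}|G'|^2dy$ and $\phi=1-|G(\eps\gamma)|^2$. Since $1-|G|^2$ is non-decreasing, $e\phi\to0$. By \eqref{conv} and \eqref{J},
\[
e\le\frac{\gamma\,r(s^{-1}(K\gamma))}{2s^{-1}(\eps\gamma)}\,\phi\le C_{\eps,K}\,\phi .
\]
Thus $e\to0$, and \eqref{tail} yields \eqref{E}. The claim is proved.

The claim applies equally to $\hat Z_k$ and $\hat G$, and we may keep the same $\gamma$ by Proposition \ref{Pcomp}(ii). Suppose that $G$ satisfies \eqref{E}. By \eqref{Wr}, $|D(y)|^2\le Cy^{-1}\int_y^\infty|G'|^2$, so $\gamma\int_{\eps\gamma}^{K\gamma}|D|^2\to0$. Since $G\hat G'=G'\hat G-D$, it follows from \eqref{one} that $\gamma\int_{\eps\gamma}^{K\gamma}|\hat G'|^2\to0$. With \eqref{tail} for $\hat G$, this gives \eqref{E} for $\hat G$. The converse follows in the same way from the other bound in \eqref{Wr}.
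\end{proof}

\section{Scaling limit of additive functionals}\label{S4}

We begin with the change of time scale, whose proof is in Appendix \ref{SA}.

\begin{Prop}\label{Ptime}
\begin{enumerate}
\item Suppose \eqref{FL} holds. Then $Y$ is $\alpha$-stable for some $\alpha\in(0,2]$. We may replace $a_\gamma$ by an asymptotically equivalent function which varies regularly with index $1/\alpha$, and $k_\gamma\gamma$ by a median of $A(\gamma)$; this only shifts $Y$. We then have
\begin{gather}
\sup_{\gamma/2\le u\le\gamma}|k_u-k_\gamma|=O(a_\gamma/\gamma),\label{kinc}\\
Z_{k_\gamma}(\gamma)/a_\gamma\xrightarrow{d}Y.\label{Zconv}
\end{gather}
\item Suppose \eqref{Zconv} holds with $a_\gamma\to\infty$ and $k_\gamma=o(a_\gamma)$. Then $(A(\gamma t)-k_\gamma\gamma t)/a_\gamma\xrightarrow{f.d.}Y(t)$, where $Y(t)$ is the L\'evy process with $Y(1)\overset d=Y$.
\end{enumerate}
\end{Prop}

Suppose that $a_\gamma$ varies regularly with index $H\ge1/2$ and that \eqref{kinc} holds. Summation over dyadic scales gives
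\begin{equation}\label{klim}
k_\gamma=k+O(a_\gamma/\gamma)\quad\text{for some }k\in\bR\qquad(H\ne1),
\end{equation}
and $k_\gamma=O(\gamma^\eps)$ for every $\eps>0$ if $H=1$. Consequently
\begin{equation}\label{negl}
a_\gamma^2/\gamma\to\infty\quad\Longrightarrow\quad\gamma(1+k_\gamma^2)/a_\gamma^2\to0 .
\end{equation}
In that situation the error terms $C_\eps(1+k^2)\xi^2$ of Proposition \ref{Pcomp} vanish in the scaling limit.

Next we relate $N_i$ and $\Theta_i$ to the rescaled strings \eqref{resc}.

\begin{Prop}\label{PN}
\begin{enumerate}
\item For $0<u\le\gamma$ we have $|\kappa(u)-\kappa(\gamma)|\le C\sqrt{N(\gamma)/u}$ and $N(u)\le CN(\gamma)$.
\item Suppose that $w_{i,\gamma}-c_{i,\gamma}\to(w_i,\upsilon_i)$ along a sequence $\gamma\to\infty$, where the constants $c_{i,\gamma}$ have a bounded sum over $i$. Then for $c>0$ with $\upsilon_i\{c\}=0$, along that sequence,
\[
\frac{\gamma N_i(c\gamma)}{a_\gamma^2}\to\cN_c(w_i,\upsilon_i),\qquad
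\frac{\sqrt{c\gamma N(c\gamma)}}{a_\gamma}\,\Theta_i(c\gamma)\to\cS_c(w_i).
\]
\item Take $a_\gamma=\sqrt{\gamma N(\gamma)}$ and $k_\gamma=\kappa(\gamma)$, so that $\sum_i\int_0^1w_{i,\gamma}=0$. Under $\mathrm{(D)}_\alpha$, $\Pi_1w_{i,\gamma}$ converges to the stable string with parameters $(\alpha,\theta_i,d_i)$ from \eqref{pari}. If $N$ varies slowly, every sequence $\gamma\to\infty$ has a subsequence along which $\Pi_1w_{i,\gamma}\to(0,\omega_i\delta_0)$ with $\sum_i\omega_i=1$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) By the definition of $\kappa$, we have $\sum_iW_{i,\gamma}=\sum_i(F_i-\kappa(\gamma)M_i)$. Hence
\[
(\kappa(u)-\kappa(\gamma))\sum_i\int_0^uM_i\,dy=\sum_i\int_0^uW_{i,\gamma}\,dy .
\]
As $M_i\ge M_i(0)>0$, the first bound follows from the Cauchy--Schwarz inequality. The second follows from $W_{i,u}=\Pi_uW_{i,\gamma}-(\kappa(u)-\kappa(\gamma))\Pi_uM_i$.

(ii) Put $e_\gamma=(\gamma/a_\gamma)(\kappa(c\gamma)-k_\gamma)$. Then $e_\gamma\sum_i\int_0^cM_i(\gamma y)dy=\sum_i\int_0^cw_{i,\gamma}\,dy$, so $e_\gamma$ is bounded. Moreover
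\begin{equation}\label{proj}
\Pi_cw_{i,\gamma}=\frac\gamma{a_\gamma}W_{i,c\gamma}(\gamma\cdot)+e_\gamma\Pi_c[M_i(\gamma\cdot)].
\end{equation}
The last term tends to $0$ in $L^2(0,c)$, because $M_i(\infty)$ is finite. Apply $\cN_c$ and $\cS_c$ to both sides.

(iii) Let $c\ge1$. By (i) and the regular variation of $N$, the right side of \eqref{proj} is bounded in $L^2(0,c)$. So is $\Pi_1w_{i,\gamma}=\Pi_1\Pi_cw_{i,\gamma}$. Let $(w_i,\upsilon_i)_{i\in I}$ be a subsequential limit. Then $\int_0^1w_i=0$.

Under $\mathrm{(D)}_\alpha$, part (ii) gives $\cS_c(w_i)=\Theta_i(\infty)c^{1/\alpha}$ and $\cN_c(w_i,\upsilon_i)=\omega_ic^{2/\alpha-1}$ for all but countably many $c$. The first relation determines $w_i$, and the second then determines $\upsilon_i$. By \eqref{NS} the limit is the asserted stable string. In particular $d_i^2\ge0$.

If $N$ varies slowly, then $\sum_i\cN_c(w_i,\upsilon_i)=1$ for all $c>0$. Both terms of each $\cN_c$ are non-decreasing in $c$, so they are constant. Thus $w_i=0$, and $\upsilon_i$ is carried by $\{0\}$.
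\end{proof}

By (i), an unbounded $N$ tends to $\infty$. Also, \eqref{kinc} always holds for $k_\gamma=\kappa(\gamma)$ and $a_\gamma=\sqrt{\gamma N(\gamma)}$.

\begin{Prop}\label{Pfin}
The following are equivalent:
\begin{enumerate}
\item $N$ is bounded.
\item For some $k$, $\hat Z_k$ has mean zero and finite variance.
\item For some $k$, $Z_k$ has mean zero and finite variance.
\end{enumerate}
In this case $k=\lim\kappa(\gamma)$, and $Z_k$ has positive variance.
\end{Prop}

\begin{proof}
Conditions (ii) and (iii) say that the exponent is $O(\xi^2)$, so they are equivalent by Proposition \ref{Pcomp}. In what follows we take $a_\gamma=\sqrt\gamma$ and $k_\gamma=k$.

Assume (i). Proposition \ref{PN}(i) gives $\kappa(\gamma)=k+O(\gamma^{-1/2})$ for some $k$. By \eqref{proj}, the functions $\Pi_1w_{i,\gamma}$ are bounded in every $L^2(0,c)$. The sum $\sum_i\int_0^1w_{i,\gamma}$ is bounded too. By compactness and Theorem \ref{TEK}, $\gamma\hat\chi_k(\gamma^{-1/2})$ is bounded, which is (ii).

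Assume (ii). The contribution of each half line satisfies the central limit theorem, and the means of these contributions add up to zero. By Theorem \ref{TEK} and \eqref{scal}, the hypothesis of Proposition \ref{PN}(ii) holds with limits $(0,\omega_i\delta_0)$. Hence $N$ converges.

Finally, suppose $Z_k\equiv0$. By the strong Markov property at the hitting time of $x$, the variable $\int L^y\nu(dy)$ is constant under each $P_x$. Its characteristic function $g(x)$ then has modulus one and solves $dg'=-\ii\xi g\,d\nu$ on $(0,\infty)$. From $(|g|^2)''=2|g'|^2$ we get $g'=0$. So $\mu=km$, which was excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $N$ is bounded, apply Propositions \ref{Pfin} and \ref{Ptime}(ii). Suppose from now on that $N$ is unbounded.

Let $N$ vary slowly, and put $a_\gamma=\sqrt{\gamma N(\gamma)}$. Proposition \ref{PN}(iii) and Theorem \ref{TEK} give
\begin{equation}\label{gauss}
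\gamma\hat\chi_{\kappa(\gamma)}(\xi/a_\gamma)\to\xi^2 .
\end{equation}
By \eqref{klim}, $\kappa(\gamma)$ has a limit $k$, and $e_\gamma=(\gamma/a_\gamma)(\kappa(\gamma)-k)$ is bounded. Replacing $\kappa(\gamma)$ by $k$ changes $w_{i,\gamma}$ by the constant $e_\gamma M_i(\infty)$, up to a term which tends to $0$ in $L^2_{\rm loc}$. Hence $\hat Z_k(\gamma)/a_\gamma-e_\gamma\to B(2)$ in law. As $a_\gamma=o(\gamma)$, the process $\hat Z_k$ has mean zero. Thus it is normally attracted, and $e_\gamma\to0$.

By Proposition \ref{Pnormal}, $Z_k$ is normally attracted with a norming function of the same order. If all $\rho_i$ vary slowly, Proposition \ref{Pcomp} shows that $a_\gamma$ itself may be used. Proposition \ref{Ptime}(ii) now gives the convergence.

Conversely, let \eqref{FL} hold with $Y$ Gaussian, and normalize as in Proposition \ref{Ptime}(i). Take $k$ from \eqref{klim}. Since $\eta(\gamma)/\gamma\to1$,
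\[
\frac{Z_k(\gamma)}{a_\gamma}-\frac{\gamma(k_\gamma-k)}{a_\gamma}\xrightarrow{d}Y,
\]
and the subtracted constants are bounded. So $Z_k$ has mean zero. Its variance is infinite by Proposition \ref{Pfin}. Therefore $Z_k$ is normally attracted, and so is $\hat Z_k$.

Choose $\hat a_\gamma$, regularly varying with index $1/2$, such that $\gamma\hat\chi_k(\xi/\hat a_\gamma)\to\xi^2$, and form $w_{i,\gamma}$ with $\hat a_\gamma$ and $k$. Every sequence $\gamma\to\infty$ has a subsequence along which the independent contributions of the half lines converge after centering. By Cram\'er's theorem, we may take the limits to have exponents $\omega_i\xi^2$ with $\sum_i\omega_i=1$. The sum of the centering constants then tends to $0$. Theorem \ref{TEK} and Proposition \ref{PN}(ii) give $\gamma N(\gamma)/\hat a_\gamma^2\to1$. Thus $N$ varies slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
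(i) Take $a_\gamma=\sqrt{\gamma N(\gamma)}$ and $k_\gamma=\kappa(\gamma)$. By Proposition \ref{PN}(iii), Theorem \ref{TEK} and Proposition \ref{Pst}, the function $\gamma\hat\chi_{k_\gamma}(\xi/a_\gamma)$ converges to the sum $\hat\Psi$ of the stable exponents described in the theorem. This limit is non-degenerate because $\sum_i\omega_i=1$.

By Propositions \ref{Plarge} and \ref{Pcomp} together with \eqref{negl}, the function $\gamma\chi_{k_\gamma}(\xi/a_\gamma)$ converges to some $\Psi$ with $|\Psi|\asymp|\hat\Psi|$ and $\Re\Psi\asymp\Re\hat\Psi$. Moreover $\Psi=\hat\Psi$ if all $\rho_i$ vary slowly. L\'evy's continuity theorem gives \eqref{Zconv} with a non-constant limit. Proposition \ref{Ptime}(ii) yields \eqref{main}. The limit is $\alpha$-stable by Proposition \ref{Ptime}(i), since $a_\gamma$ has index $1/\alpha$.

(ii) Normalize as in Proposition \ref{Ptime}(i). By Proposition \ref{Pcomp} and \eqref{negl}, we have $\hat Z_{k_\gamma}(\gamma)/a_\gamma\to Y$ in law. The ergodic theorem gives $k_\gamma\to\int f\,d\pi$. So by \eqref{sep} there is $y_0$ such that, for all large $\gamma$, the function $F_+-k_\gamma M_+$ is non-decreasing on $[y_0,\infty)$ and $F_--k_\gamma M_-$ is non-increasing there.

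As in \eqref{loc}, the part of $\hat Z_{k_\gamma}(\gamma)$ which comes from $(0,y_0]$ has variance $O(\gamma)=o(a_\gamma^2)$, so it may be replaced by its mean. What remains is a sum of two independent infinitely divisible variables, whose L\'evy measures are carried by $(0,\infty)$ and $(-\infty,0)$ respectively. The limit has no Gaussian part. By the convergence criterion for infinitely divisible laws, each summand converges after centering to an $\alpha$-stable law or a constant. The sum of the centering constants converges.

Proposition \ref{Pst} and Theorem \ref{TEK} show that the hypothesis of Proposition \ref{PN}(ii) holds with stable strings, not both zero. Its conclusion for $c=1$ implies $\mathrm{(D)}_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (i) and (ii). The index of $N$ is non-negative, since $N$ is unbounded. If it is positive, apply Theorem \ref{T3}(i). If it is zero, \eqref{main} follows from \eqref{gauss}, \eqref{negl} and Propositions \ref{Pcomp} and \ref{Ptime}(ii).

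Conversely, assume \eqref{FL} and normalize as in Proposition \ref{Ptime}(i). If $\alpha=2$, then $N$ varies slowly by Theorem \ref{T2}, and $\Theta(\gamma)\to0$ by Proposition \ref{PN}(ii) and (iii).

Let $\alpha<2$. By \eqref{Zconv}, \eqref{negl} and Proposition \ref{Pcomp}, the exponent $\Psi_{w_\gamma}(\xi)=\gamma\hat\chi_{k_\gamma}(\xi/a_\gamma)$ converges to that of $Y$. By Proposition \ref{Pst}, the latter is $\Psi_{w+c_0,\upsilon}$ for a constant $c_0$ and a non-zero stable string $(w,\upsilon)$. Theorem \ref{TEK} gives $w_\gamma-c_0\to(w,\upsilon)$. Hence, by Proposition \ref{PN}(ii),
\[
\frac{\gamma N(\gamma)}{a_\gamma^2}\to\cN_1(w,\upsilon)>0,\qquad
\Theta(\gamma)\to\frac{\cS_1(w)}{\sqrt{\cN_1(w,\upsilon)}} .
\]
Since $a_\gamma$ varies regularly, (i) and (ii) follow.
\end{proof}

\section{Examples}\label{S5}

By Proposition \ref{PN}(ii), our conditions can be checked by finding the limit of the rescaled strings for any convenient $a_\gamma$ and $k_\gamma$.

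\subsubsection*{An oscillating functional of a Bessel-like diffusion}

Let $X$ be the reflecting diffusion with generator $\frac12\bigl(\frac{d^2}{dx^2}-\frac{\delta}{1\vee x}\frac d{dx}\bigr)$, where $\delta>1$. Let $f$ be locally bounded, with
\[
f(x)=c_1x^\lambda+c_2x^{\lambda+1}\cos x\qquad(x\ge1),
\]
where $(c_1,c_2)\ne(0,0)$. Suppose that $\alpha=(\delta+1)/(\lambda+2)$ lies in $(0,2)\setminus\{1\}$. If $\alpha>1$, subtract from $f$ the improper integral $\int f\,d\pi$. The scale is $y\sim C_0x^{\delta+1}$, and
\[
F(y)=C_1y^{1/\alpha-1}\Bigl(\frac{c_1}{\lambda+1-\delta}+c_2\sin x+o(1)\Bigr)
\]
with constants $C_0,C_1>0$. Under rescaling, $\sin x$ tends weakly to $0$ and $\sin^2x$ tends weakly to $1/2$. So $\gamma^{1-1/\alpha}F(\gamma\cdot)$ converges, up to a constant, to the stable string with $\theta=C_1c_1/(\lambda+2)$ and $d=C_1|c_2|/\sqrt2$. The fluctuation limit is therefore $\alpha$-stable with skewness
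\[
\beta=\tanh\frac{\pi c_1}{\sqrt2\,(\lambda+2)|c_2|}.
\]
The two terms of $f$ have different orders of magnitude, yet they contribute at the same order. For $c_1=0$ we get a symmetric stable limit from a single half line.

\subsubsection*{Occupation times of bilateral jumping-in diffusions}

Let $m_\pm(x,\infty)$ and $j_\pm(x,\infty)$ vary regularly with indices $1/\alpha_0-1$ and $-\beta_0$, and let the tails on the two sides be asymptotically proportional. Put $\alpha=\alpha_0(\beta_0\wedge1)$ and suppose $1<\alpha\le2$. Take $f=1_{(0,\infty)}$ and $k=\pi(0,\infty)$. Then
\[
F_+-kM_+=(1-k)M_+,\qquad F_--kM_-=-kM_-,
\]
and the limits of these two functions at $\infty$ add up to zero. By Karamata's theorem, the functions $M_\pm(\infty)-M_\pm(y)$ vary regularly with index $1/\alpha-1$ and are asymptotically proportional.

If $\alpha<2$, it follows that $\mathrm{(D)}_\alpha$ holds, so the occupation time has an $\alpha$-stable limit. This includes the range $\beta_0<1$, $1<\alpha_0\beta_0<2$, which neither \cite{YY} nor \cite{Y} covers. If $\alpha=2$, then $N$ is bounded or varies slowly, and the limit is Brownian.

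\subsubsection*{Two irregular half lines with a stable limit}

Let $p_\pm=1$ and $j_\pm=0$. For small $\eps>0$, the functions
\[
(1\pm\eps\sin\log x)x^{-3/2}
\]
are completely monotone, because $x^{-3/2\pm\ii}$ is a multiple of the Laplace transform of $u^{1/2\mp\ii}$. By Krein's theorem \cite{KoW}, every driftless subordinator with a completely monotone L\'evy density has the form $\int L^x(\eta(t))\mu(dx)$ on one half line, for a Radon measure $\mu\ge0$. Choose $\mu_\pm$ corresponding to the two densities above. Then $Z_0$ is a $1/2$-stable subordinator, and $A(\gamma)/\gamma^2$ converges in law by Proposition \ref{Ptime}(ii).

Suppose that $\mathrm{(D)}_{1/2}$ held. Then $\sqrt{\gamma N(\gamma)}$ would be asymptotic to a multiple of $\gamma^2$, and $\kappa(\gamma)=O(\gamma)$ by \eqref{klim}. By Proposition \ref{PN}(iii), the contribution of the positive half line to $Z_0(\gamma)/\gamma^2$ would converge, after centering, to a stable law or a constant. This is impossible, because its L\'evy density has a non-constant log-periodic factor. Hence $\mathrm{(D)}_\alpha$ is not necessary for general bilateral functionals.

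\appendix

\section{Appendix: Proof of Proposition \ref{Ptime}}\label{SA}

The argument for stability follows the classical one for mixing sequences \cite[Chapter 18]{IL}. For related converse results on cumulative processes, see \cite{GW}.

\begin{proof}[Proof of Proposition \ref{Ptime}]
Let $\ell$ be the local time at $0$, let $d_t=\eta(\ell(t))$ be the first zero after $t$, and let $|A|$ be the total variation process of $A$. The potential measure of $\eta$ gives mass at most $C(1+h)$ to any interval of length $h$. By the compensation formula, the excursion straddling $t$ lies in a set $E$ with probability at most $Cn[(1+T)1_E]$. For $E=\{T+|A|(T)>K\}$, this bound tends to $0$ as $K\to\infty$.

Therefore $d_t-t$ and $|A|(d_t)-|A|(t)$ are tight over $t\ge0$. By the strong Markov property at $d_t$, so is $|A|(t+K)-|A|(t)$ for each fixed $K$. Put $A'(u)=A(d_t+u)-A(d_t)$. This is a copy of $A$ which is independent of $A(t)$, and
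\begin{equation}\label{add}
A(t+u)-A(t)-A'(u)\quad\text{is tight over }t,u\ge0 .
\end{equation}

(ii) The L\'evy processes $Z_{k_\gamma}(\gamma\cdot)/a_\gamma$ converge to $Y(\cdot)$ in the Skorokhod topology, and $\ell(\gamma t)/\gamma\to t$ almost surely. The limit has no fixed discontinuities. Hence
\[
\frac{A(d_{\gamma t})-k_\gamma d_{\gamma t}}{a_\gamma}=\frac{Z_{k_\gamma}(\ell(\gamma t))}{a_\gamma}\xrightarrow{f.d.}Y(t).
\]
By the tightness shown above, we may replace $d_{\gamma t}$ by $\gamma t$.

(i) By \eqref{add}, for each integer $l\ge1$ the variable $(A(lt)-lk_tt)/a_t$ converges to the sum of $l$ independent copies of $Y$. By the convergence of types theorem, $Y$ is stable with some index $\alpha$, and $a_{lt}\sim l^{1/\alpha}a_t$.

Next let $t,u\to\infty$ along a sequence with $a_u/a_t\to c\in[0,1]$. Then $(A(t+u)-k_tt-k_uu)/a_t\to Y+cY'$ for an independent copy $Y'$. It follows that $a_{t+u}^\alpha\sim a_t^\alpha+a_u^\alpha$ as $t,u\to\infty$. So $a_{ct}/a_t\to c^{1/\alpha}$, first for rational $c$ and then, by comparison, for every $c>0$.

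The quartiles and the median of a stable law are unique. Thus $a_t$ is asymptotically proportional to the interquartile range of $A(t)$, which is a measurable function of $t$. We may therefore take $a_t$ regularly varying, non-decreasing and at least $1$. We may also take $b_t=k_tt$ to be a median of $A(t)$, with $b_0=0$. The function $b_t$ is locally bounded, and $(A(t)-b_t)/a_t$ is tight over $t\ge0$. Now \eqref{add} gives
\[
|b_{t+u}-b_t-b_u|\le Ca_{t+u}\qquad(t,u\ge0).
\]

Put $\phi(u)=b_u-k_\gamma u$ for $0\le u\le\gamma$, so that $\phi(\gamma)=0$. We have
\[
|\phi(u)|\le\tfrac12\bigl(|\phi(2u)|+Ca_{2u}\bigr)\quad(u\le\gamma/2),\qquad
|\phi(u)|\le|\phi(\gamma-u)|+Ca_\gamma\quad(u\le\gamma).
\]
Taking suprema, we obtain $\sup|\phi|\le3Ca_\gamma$, which implies \eqref{kinc}. Iterating the first inequality $l$ times gives
\[
|\phi(u)|\le3C2^{-l}a_\gamma+Ca_{2^l\eps\gamma}\qquad(u\le\eps\gamma,\ \eps\le2^{-l}).
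\]
Let $\gamma\to\infty$, $\eps\to0$ and $l\to\infty$ in this order. With $\bar A(u)=(A(u)-k_\gamma u)/a_\gamma$, we conclude that
\begin{equation}\label{small}
\lim_{\eps\to0}\limsup_{\gamma\to\infty}\sup_{u\le\eps\gamma}P\bigl[|\bar A(u)|>\delta\bigr]=0\qquad\text{for every }\delta>0 .
\end{equation}

The event $|\eta(\gamma)-\gamma|\le\eps\gamma$ has probability tending to $1$. On this event, and given the past up to the stopping time $\eta(\gamma)$, the increment $\bar A((1+\eps)\gamma)-\bar A(\eta(\gamma))$ has the law of $\bar A(u)$ for some $u\in[0,2\eps\gamma]$. By \eqref{add}, the increment $\bar A((1+\eps)\gamma)-\bar A(\gamma)$ is a copy of $\bar A(\eps\gamma)$ plus a term which tends to $0$ in probability. Hence \eqref{small} shows that $\bar A(\eta(\gamma))-\bar A(\gamma)\to0$ in probability. Since $\bar A(\eta(\gamma))=Z_{k_\gamma}(\gamma)/a_\gamma$, this proves \eqref{Zconv}.
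\end{proof}

\end{document}
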